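\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{eucal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\clco}{\mathop{\overline{\mathrm{co}}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Nonsmooth Open Mapping Theorems and Browder's Problem]
{Open Mapping Theorems for Nonsmooth Maps between Banach Spaces
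and Browder's Surjectivity Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The open mapping theorem of Clarke, Pourciau and Ioffe and Browder's
surjectivity theorem for strongly $\phi$-accretive maps rest on the same
hypothesis: each scalarization of the map increases at a definite rate in
some direction. Both have been known under smoothness assumptions on the
range space. We prove them for an arbitrary Banach range space, for locally
Lipschitz maps on G\^ateaux smooth spaces, in particular on all separable
spaces, and for locally uniformly continuous maps on Asplund spaces. We
then show that in general both statements are false, which answers
Browder's problem in the negative. There is a bi-Lipschitz, strongly
$\phi$-accretive map on a nonseparable $\ell_1$-space which is neither open
nor onto, although the closed convex hull of its P\'ales--Zeidan
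generalized Jacobians consists of uniformly surjective operators. A second
counterexample, from $\ell_1$ to $\ell_2$, shows that Browder's H\"older
exponent $1/2$ is sharp.
\end{abstract}

\maketitle

\section{\bf Introduction}

One of the main uses of a derivative is to decide whether an equation
$f(x)=y$ can be solved. Let $X$ and $Y$ be real Banach spaces, let
$\D\subseteq X$ be open, and let $c>0$. A map $f:\D\to Y$ is called
{\it $c$-open} if
\[
  B(f(p),cr)\subseteq f(B(p,r))\qquad\mbox{whenever } B(p,r)\subseteq\D ,
\]
where $B(p,r)$ is the open ball with center $p$ and radius $r$. In
{\it finite} dimension, Clarke \cite{Cla76} and Pourciau \cite{Pou77}
proved that a Lipschitz map is open near $p$ if every element of its
generalized Jacobian $\partial f(p)$ is surjective.

As Ioffe showed in his theory of fans \cite{Iof81}, this hypothesis can be
expressed without derivatives. For a nonempty open convex set
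$U\subseteq\D$, $y^*\in Y^*$ and $h\in X$, put
\begin{equation}\label{Ealpha}
\begin{aligned}
  \alpha_U(y^*,h)&:=\inf\Big\{\frac{\langle y^*,f(x+th)-f(x)\rangle}{t}
        : t>0,\ x\in U,\ x+th\in U\Big\},\\
  \alpha_U(y^*)&:=\sup_{\|h\|\le1}\alpha_U(y^*,h).
\end{aligned}
\end{equation}
We consider two conditions on $f$ over $U$:
\begin{enumerate}
\item[$(A_c)$] $\alpha_U(y^*)\ge c$ for {\it all} $y^*$ in the unit sphere
of $Y^*$;
\item[$(D_c)$] $\alpha_U(y^*)\ge c$ for all $y^*$ in a {\it norm dense}
subset of that sphere.
\end{enumerate}
They are equivalent if $f$ is Lipschitz on $U$. For a bounded linear
operator they say that its adjoint is bounded below, and in finite
dimension they reduce to the hypothesis of Clarke and Pourciau.

The infinite dimensional results which deduce openness from conditions of
this kind use a smooth renorming of $Y$, a compactness assumption, or both;
see \cite{Iof81}, \cite{Iof17}. Fabian and Preiss \cite{FP87} treated
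reflexive spaces. P\'ales \cite{Pal97}, and Cibulka, Fabian and Ioffe
\cite{CFI15}, allowed arbitrary spaces when $f$ is approximated by a set of
operators with a small measure of noncompactness. P\'ales and Zeidan
\cite{PZ07} constructed a generalized Jacobian whenever $Y$ is a dual space
with the Radon--Nikod\'ym property. Surjection and inversion theorems for
this Jacobian were obtained in \cite{JLM} and \cite{GJ}, again for
reflexive spaces.

The same question arose earlier in nonlinear operator theory. Let
$\phi:X\to Y^*$ be a map such that
\begin{equation}\label{Ephi}
  \phi(X)\mbox{ is dense in }Y^*,\qquad \|\phi(x)\|\le\|x\|,\qquad
  \phi(tx)=t\phi(x)\quad(x\in X,\ t\ge0).
\end{equation}
Following Browder \cite{Bro72}, \cite{Bro76}, a map $f:X\to Y$ is called
{\it strongly $\phi$-accretive} if, for some $c>0$,
\begin{equation}\label{Eacc}
  \langle\phi(u-x),f(u)-f(x)\rangle\ge c\|u-x\|^2\qquad(x,u\in X).
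\end{equation}
Such a map is injective and satisfies $(D_c)$ on $X$. The notion was
designed to unify strongly monotone and strongly accretive operators. In
these two model cases continuity alone implies surjectivity, by the
Minty--Browder theorem and by the theorems of Martin \cite{Mar70} and
Deimling \cite{Dei74}. Browder proved that a strongly $\phi$-accretive map
is onto if it is Lipschitz and $Y^*$ is uniformly convex, and also if it is
H\"older with an exponent greater than $1/2$ and the duality map of $Y$ is
Lipschitz. These results were localized and extended by Downing
\cite{Dow78}, Ray \cite{Ray82}, Downing and Ray \cite{DR83}, and Park and
Park \cite{PP84}, among others, with assumptions on the norm or the duality
map of $Y$. By {\it Browder's problem} we mean the question whether a
continuous, or at least a Lipschitz, strongly $\phi$-accretive map between
arbitrary Banach spaces must be onto. To our knowledge it has remained
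open.

The purpose of this paper is to answer this question and the parallel one
about openness. The results are as follows.
\begin{enumerate}[(I)]
\item {\it No assumption on $Y$ is needed} if $f$ is locally Lipschitz and
$X$ has a Lipschitz G\^ateaux differentiable bump function, or if $f$ is
locally uniformly continuous and $X$ is an Asplund space. In these cases
$(D_c)$ implies that $f$ is $c$-open, and strongly $\phi$-accretive maps
are onto (Theorems \ref{Topen} and \ref{Tacc}). The first case covers every
separable space $X$, and the second covers every reflexive one.
\item {\it In general both statements fail, even for Lipschitz maps.} On a
nonseparable $\ell_1$-space there is an almost isometric, strongly
$\phi$-accretive map which is neither open nor onto. Here $\phi$ is
continuous and surjective (Theorem \ref{Tlip}). The same map shows that the
open mapping theorem for the P\'ales--Zeidan Jacobian, which holds on
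separable domains (Theorem \ref{Tjac}), does not hold on all domains.
\item {\it On separable spaces the Lipschitz condition cannot be replaced by
any H\"older condition.} For $1<q\le2$ there is a nonsurjective, strongly
$\phi$-accretive map from $\ell_1$ to $\ell_q$ which is H\"older with
exponent $1/q$ on bounded sets. No larger exponent is possible for this
range (Theorem \ref{Thol} and Remark \ref{Rsharp}).
\end{enumerate}

The difficulty in (I) is the following. The classical argument applies a
variational principle to $x\mapsto\|y-f(x)\|$, takes a functional $y^*$
norming the residual, and moves $x$ in a direction in which $y^*\circ f$
increases. If the norm of $Y$ is not smooth, this move need not decrease
the residual. We therefore replace the point $x$ by a random point, which a
penalty keeps close to a center. This is in the spirit of relaxation in
optimal control \cite{War72}. The relaxed problem is convex in the
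distribution of the random point, so the Hahn--Banach theorem supplies one
multiplier $y^*$ that is valid for all variations. Only the penalty, which
is a function on $X$, has to be differentiated.

In Section 2 we collect the auxiliary facts. Section 3 contains the
multiplier lemma and the open mapping theorem. In Section 4 we relate
\eqref{Ealpha} to generalized gradients and derive the results on
generalized Jacobians and $\phi$-accretive maps. The Lipschitz
counterexample is constructed in Section 5 and the H\"older counterexample
in Section 6, where we also point out one case that is left open.

\section{\bf Auxiliary Results}

The closed unit ball and the unit sphere of $X$ are denoted by $B_X$ and
$S_X$. We use Ekeland's principle \cite{Eke74} in the following form. If
$\Phi\ge0$ is continuous on a complete metric space $(M,d)$ and $m_0\in M$,
then there is $m\in M$ such that
\[
  \Phi(m)+d(m,m_0)\le\Phi(m_0),\qquad
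  \Phi(m)\le\Phi(m')+d(m',m)\quad(m'\in M).
\]

We say that $f:\D\to Y$ is {\it approximately $c$-open at} $x\in\D$ if
\[
  \liminf_{t\to0^+}\frac1t\dist\big(f(x)+tv,\,f(x+tB_X)\big)=0
  \qquad\mbox{for all } v\in Y \mbox{ with }\|v\|<c.
\]
The next lemma is a standard consequence of Ekeland's principle
(cf.\ \cite{Iof17}).

\begin{lemma}\label{Lapp}
Let $f:\D\to Y$ be continuous, $B(p,r)\subseteq\D$ and $\|y-f(p)\|<cr$.
Suppose that $f$ is approximately $c$-open at each $x\in B(p,r)$ with
$\|y-f(x)\|\le\|y-f(p)\|$. Then $y\in f(B(p,r))$.
\end{lemma}

\begin{proof}
Choose $0<a<a'<c$ and $0<s<r$ with $\|y-f(p)\|<as$. Apply Ekeland's
principle to $\|y-f(\cdot)\|$ on $p+sB_X$, with the metric
$a\|\cdot-\cdot\|$ and the starting point $p$. We obtain $x$ with
$\|x-p\|<s$ and $\delta:=\|y-f(x)\|\le\|y-f(p)\|$, such that
\[
  \delta\le\|y-f(x')\|+a\|x'-x\|\qquad(x'\in p+sB_X).
\]
If $\delta>0$, approximate openness with $v:=a'(y-f(x))/\delta$ gives
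$\delta\le\delta-a't+at+o(t)$ along a sequence $t\to0^+$. This is
impossible, hence $f(x)=y$.
\end{proof}

A {\it bump} on $X$ is a real function with bounded nonempty support. We
call $X$ {\it G\^ateaux smooth} (respectively, {\it Fr\'echet smooth}) if it
has a Lipschitz bump which is everywhere G\^ateaux (respectively,
Fr\'echet) differentiable. Translating and rescaling such a bump and
composing it with a smooth real function, one obtains for all $N,\eta>0$ a
Lipschitz function $\psi$ of the same smoothness with
\begin{equation}\label{Epsi}
  0\le\psi\le N,\qquad \psi(0)=0,\qquad
  \psi(x)=N\quad\mbox{if }\|x\|\ge\eta .
\end{equation}
We recall three facts from \cite{DGZ93}. Every weakly compactly generated
space, and so every separable space, is G\^ateaux smooth. Every space with
a separable dual is Fr\'echet smooth. A space is an {\it Asplund space} if
and only if each of its separable subspaces has a separable dual.

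For a Bochner integrable function $g$ on $[0,1]$ we write
$\E g:=\int_0^1g$.

\begin{lemma}\label{Lmix}
Let $g$ be a Bochner integrable function from $[0,1]$ to a Banach space,
let $\theta\in[0,1]$, and put $I_n:=\bigcup_{j=0}^{n-1}[j/n,(j+\theta)/n]$.
Then $\int_{I_n}g\to\theta\,\E g$ in norm.
\end{lemma}

\begin{proof}
For continuous $g$ this follows from uniform continuity. The continuous
functions are dense in the space of Bochner integrable functions.
\end{proof}

\section{\bf The Open Mapping Theorem}

The main tool is the following lemma. It states that if a value is missed,
then some scalarization of an average of translates of $f$ has a small
slope.

\begin{lemma}\label{Lkey}
Let $X$ be G\^ateaux smooth and $Y$ be any Banach space. Let
$C:=p+rB_X$, let $f:C\to Y$ be uniformly continuous, and assume that
\[
  y\notin\overline{f(C)}\qquad\mbox{and}\qquad\|y-f(p)\|<ar .
\]
Then there exist $y^*\in S_{Y^*}$, $\eta\in(0,r)$ and a strongly measurable
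function $Z:[0,1]\to p+(r-\eta)B_X$ such that
$g(w):=\langle y^*,\E f(Z+w)\rangle$, defined for $\|w\|\le\eta$, satisfies
\begin{equation}\label{EG}
  \limsup_{t\to0^+}\frac{g(th)-g(0)}{t}\le a\|h\|\qquad(h\in X).
\end{equation}
If $X$ is Fr\'echet smooth, then they can be chosen so that
\begin{equation}\label{EF}
  \limsup_{w\to0}\frac{g(w)-g(0)}{\|w\|}\le a .
\end{equation}
\end{lemma}

\begin{proof}
Put $F:=y-f$, $\delta:=\inf_C\|F\|>0$ and $M:=\sup_C\|F\|$. Here $M$ is
finite, since $F$ is uniformly continuous on a bounded convex set. Choose
$a_0\in(0,a)$ and $\eta>0$ such that $\|F(p)\|<a_0(r-2\eta)$ and
\begin{equation}\label{Eosc}
  \|F(z)-F(z')\|\le\delta/2\qquad(z,z'\in C,\ \|z-z'\|\le\eta).
\end{equation}
Set $\eps:=a-a_0$ and $N:=2M+2\eps r+1$. Take $\psi$ as in \eqref{Epsi},
Fr\'echet differentiable if $X$ is Fr\'echet smooth.

{\it Step 1. The relaxed problem.} Let $\ZZ$ be the closed subset of
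$L^1([0,1],X)$ formed by the functions with values in $C$ almost
everywhere. The function
\[
  \Phi(x,Z):=\|\E F(Z)\|+\E\psi(Z-x)
\]
is nonnegative on $X\times\ZZ$. It is continuous by the bounded convergence
theorem. Apply Ekeland's principle with the metric
$a_0\|x'-x\|+\eps\,\E\|Z'-Z\|$, starting from $x=p$, $Z\equiv p$. We obtain
a pair $(x,Z)$ such that $\|x-p\|<r-2\eta$ and
\begin{equation}\label{Eek}
  \Phi(x,Z)\le\Phi(x',Z')+a_0\|x'-x\|+\eps\,\E\|Z'-Z\|
  \qquad(x'\in X,\ Z'\in\ZZ).
\end{equation}

{\it Step 2. The multiplier.} Consider the subset
\[
  K:=\Big\{\Big(\E F(Z'),\ \E\big[\psi(Z'-x)+\eps\|Z'-Z\|\big]\Big)
      : Z'\in\ZZ\Big\}
\]
of $Y\times\R$. If $Z_1,Z_2\in\ZZ$, then the function which equals $Z_1$ on
$I_n$ and $Z_2$ elsewhere also belongs to $\ZZ$. Hence, by Lemma
\ref{Lmix}, the closure of $K$ is convex. By \eqref{Eek} with $x'=x$, this
closure does not meet the open convex set
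\[
  O:=\{(v,s)\in Y\times\R:\|v\|+s<\Phi(x,Z)\}.
\]
Thus there is a nonzero functional $(y^*,\mu)$ whose supremum over $O$ is
at most its infimum over $K$. Since it is bounded above on $O$, we have
$\|y^*\|\le\mu$, and we may take $\mu=1$. The supremum over $O$ is then
$\Phi(x,Z)$, so $\langle y^*,v\rangle+s\ge\Phi(x,Z)$ on $K$. The choice
$Z'=Z$ gives
\begin{equation}\label{Enorm}
  \langle y^*,\E F(Z)\rangle=\|\E F(Z)\| .
\end{equation}
Consequently, for every $Z'\in\ZZ$,
\begin{equation}\label{Emult}
  \E\langle y^*,f(Z')-f(Z)\rangle
  \le\E\big[\psi(Z'-x)-\psi(Z-x)+\eps\|Z'-Z\|\big].
\end{equation}

{\it Step 3. The random point stays near $x$.} Let $S$ be the set where
$\|Z-x\|>\eta$, and let $|S|$ be its measure. Use \eqref{Emult} with
$Z':=x$ on $S$ and $Z':=Z$ elsewhere. We get
$-2M|S|\le(2\eps r-N)|S|$, so $|S|=0$. Thus we may assume that $Z$ takes
all its values in $x+\eta B_X\subseteq p+(r-\eta)B_X$. By \eqref{Eosc},
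\[
  \|\E F(Z)\|\ge\|F(x)\|-\delta/2>0,
\]
and so \eqref{Enorm} yields $\|y^*\|=1$.

{\it Step 4. The slope.} Let $\Psi(w):=\E\psi(Z-x+w)$ and $\|w\|\le\eta$.
From \eqref{Emult} with $Z'=Z+w$ and from \eqref{Eek} with
$(x',Z')=(x+w,Z)$ we obtain
\[
  g(w)-g(0)\le\Psi(w)-\Psi(0)+\eps\|w\|,\qquad
  0\le\Psi(-w)-\Psi(0)+a_0\|w\| .
\]
Adding these inequalities gives
\begin{equation}\label{Esec}
  g(w)-g(0)\le a\|w\|+\big(\Psi(w)+\Psi(-w)-2\Psi(0)\big).
\end{equation}
Let $0\ne w_n\to0$, where the $w_n$ are multiples of one vector $h$ in the
G\^ateaux case and are arbitrary in the Fr\'echet case. For each $z\in X$,
\[
  \frac{\psi(z+w_n)+\psi(z-w_n)-2\psi(z)}{\|w_n\|}\longrightarrow0 ,
\]
and these quotients are bounded by twice the Lipschitz constant of $\psi$.
By bounded convergence, the last term in \eqref{Esec} is $o(\|w_n\|)$ along
$w_n$. This proves \eqref{EG} and \eqref{EF}.
\end{proof}

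\begin{theorem}[Open mapping theorem]\label{Topen}
Let $X$ and $Y$ be Banach spaces, $\D\subseteq X$ be open, $f:\D\to Y$ and
$c>0$. Assume that each point of $\D$ has an open convex neighborhood
$U\subseteq\D$ on which $f$ is uniformly continuous, and that either
\begin{enumerate}[\rm(i)]
\item $X$ is G\^ateaux smooth and $(A_c)$ holds on these neighborhoods, or
\item $X$ is an Asplund space and $(D_c)$ holds on these neighborhoods.
\end{enumerate}
Then $f$ is $c$-open.
\end{theorem}

\begin{proof}
Fix $p\in\D$, its neighborhood $U$, and $r>0$ with
$C:=p+rB_X\subseteq U$. We shall prove that
$B(f(p),cr)\subseteq\overline{f(C)}$. Then $f$ is approximately $c$-open at
every point, and Lemma \ref{Lapp} finishes the proof. Suppose, to the
contrary, that $y\notin\overline{f(C)}$ and $\|y-f(p)\|<ar$ for some $a<c$.

{\it Case} (i). Take $y^*$, $\eta$ and $g$ from Lemma \ref{Lkey}, and choose
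$h\in B_X$ with $\alpha_U(y^*,h)>a$. Then
$g(th)-g(0)\ge t\alpha_U(y^*,h)$ for $0<t\le\eta$. This contradicts
\eqref{EG}.

{\it Case} (ii). We first put the hypothesis into a form that passes to
separable subspaces. For $0<t<r$ and a finite sequence
$\mathbf z=(z_1,\dots,z_m)$ in $p+(r-t)B_X$, set
\[
  \Delta_{\mathbf z}(w):=\frac1m\sum_{i=1}^m\big(f(z_i+w)-f(z_i)\big)
  \qquad(w\in tB_X).
\]
The set $\Delta_{\mathbf z}(tB_X)$ is bounded, so its support function is
norm continuous on $Y^*$. By $(D_c)$, this function is at least $ct$ on a
dense subset of $S_{Y^*}$, hence on all of $S_{Y^*}$. By the separation
theorem,
\begin{equation}\label{Eco}
  ctB_Y\subseteq\clco\Delta_{\mathbf z}(tB_X).
\end{equation}

A point of the closed convex hull of a set lies in the closed convex hull
of a countable subset. Using \eqref{Eco}, we can therefore construct
increasing sequences of countable rational linear subspaces
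$P_n\subseteq X$ and $V_n\subseteq Y$, with $p\in P_1$ and $y\in V_1$, such
that $f(P_n\cap C)\subseteq V_{n+1}$ and
\[
  V_n\cap ctB_Y\subseteq\clco\Delta_{\mathbf z}(P_{n+1}\cap tB_X)
\]
for all rational $t\in(0,r)$ and all finite sequences $\mathbf z$ in
$P_n\cap(p+(r-t)B_X)$. Let $P:=\bigcup_nP_n$, and let $X_0$ and $Y_0$ be the
closures of $P$ and $\bigcup_nV_n$. Then $f(C\cap X_0)\subseteq Y_0$, and
\begin{equation}\label{Eco0}
  ctB_{Y_0}\subseteq\clco\Delta_{\mathbf z}(tB_{X_0})
\end{equation}
for all rational $t\in(0,r)$ and all finite sequences $\mathbf z$ in
$P\cap(p+(r-t)B_X)$.

The dual of $X_0$ is separable, so $X_0$ is Fr\'echet smooth. Apply Lemma
\ref{Lkey} to $f:C\cap X_0\to Y_0$. It gives $y^*\in S_{Y_0^*}$, $\eta$,
$Z$ and $g$ satisfying \eqref{EF} in $X_0$. Fix a rational $t\in(0,\eta]$.
The function $Z$ is a limit in measure of step functions $Z'$ which have
steps of equal length and values in $P\cap(p+(r-\eta)B_X)$. For each of
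them, \eqref{Eco0} gives
\[
  \sup_{w\in tB_{X_0}}\E\langle y^*,f(Z'+w)-f(Z')\rangle\ge ct .
\]
Since $f$ is bounded and uniformly continuous on $C$, these expectations
converge to $g(w)-g(0)$ uniformly in $w$. Thus
$\sup_{w\in tB_{X_0}}(g(w)-g(0))\ge ct$ for arbitrarily small $t$. This
contradicts \eqref{EF}, because $a<c$.
\end{proof}

If $f$ is $L$-Lipschitz on $U$, then $y^*\mapsto\alpha_U(y^*)$ is
$L$-Lipschitz too. Hence $(A_c)$ and $(D_c)$ coincide for Lipschitz maps,
as stated in the introduction.

\begin{corollary}[Inverse function theorem]\label{Cinv}
Let the assumptions of Theorem \ref{Topen} hold with $\D$ convex. Suppose in
addition that for every $h\in S_X$ there is $y^*\in B_{Y^*}$ with
$\alpha_\D(y^*,h)\ge c$. Then $f$ is a homeomorphism of $\D$ onto an open
subset of $Y$, and $f^{-1}$ is $c^{-1}$-Lipschitz.
\end{corollary}

\begin{proof}
The additional assumption gives $\|f(u)-f(x)\|\ge c\|u-x\|$ on $\D$. The
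image is open by Theorem \ref{Topen}.
\end{proof}

Local uniform continuity cannot be weakened to continuity in Theorem
\ref{Topen}(ii).

\begin{example}\label{Excont}
Let $Y:=\ell_2(\N\cup\{0\})$, and let $X$ be the space of convergent
sequences $x=(x_i)_{i\ge1}$ in $Y$ with the supremum norm. Then $X^*$ is
separable. Put $s_0:=0$ and $s_k(x):=\max_{i\le k}\|x_i\|^2$. Define
$G:X\to Y$ by $G(x)_0:=0$ and $G(x)_k:=(s_k(x)-s_{k-1}(x))^{1/2}$ for
$k\ge1$. The coordinates of $G$ are continuous and $\|G(x)\|=\|x\|$, so $G$
is continuous. Let
\[
  f(x):=2G(x)+\lim_ix_i .
\]
If $v\in S_Y$ is supported in $\{0,\dots,k\}$ and
$h:=(0,\dots,0,v,v,\dots)$ begins with $k$ zeros, then $\alpha_X(v,h)=1$.
Thus $(D_1)$ holds on $X$. However, $f(x)=te_0$ implies $2\|x\|\le\|x\|$,
whence $x=0$ and $t=0$. So $f$ is not open at the origin.
\end{example}

\section{\bf Generalized Jacobians and $\phi$-Accretive Maps}

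We first express \eqref{Ealpha} through Clarke's generalized gradient
$\partial^c$.

\begin{proposition}\label{Pcl}
Let $f$ be Lipschitz on an open convex set $U$, let $y^*\in Y^*$, and let
$\Lambda$ be the $w^*$-closed convex hull of
$\bigcup_{x\in U}\partial^c(y^*\circ f)(x)$. Then
$\alpha_U(y^*)=\min\{\|\zeta\|:\zeta\in\Lambda\}$.
\end{proposition}

\begin{proof}
By the definition of $\partial^c$, we have
$\langle\zeta,h\rangle\ge\alpha_U(y^*,h)$ for $\zeta\in\Lambda$. By
Lebourg's mean value theorem \cite{Cla83}, each quotient in \eqref{Ealpha}
equals $\langle\zeta,h\rangle$ for some $\zeta\in\Lambda$. Hence
$\alpha_U(y^*,h)=\min_{\zeta\in\Lambda}\langle\zeta,h\rangle$. Since
$\Lambda$ is convex and $w^*$-compact, the minimax theorem gives the claim.
\end{proof}

In finite dimension, $\partial^c(y^*\circ f)=y^*\circ\partial f$ and
$\partial f$ is upper semicontinuous \cite{Cla83}. Hence all elements of
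$\partial f(p)$ are surjective if and only if $(A_c)$ holds on some ball
around $p$ for some $c>0$. Thus Theorem \ref{Topen} contains the theorem of
Clarke and Pourciau.

Now let $Y$ be a dual space with the Radon--Nikod\'ym property, and let
$f:\D\to Y$ be locally Lipschitz. We recall the construction of
\cite{PZ07}. The topology $\beta$ on a space of bounded operators into $Y$
is that of pointwise $w^*$-convergence. For a finite dimensional subspace
$L\subseteq X$, let $\Omega_L(f)$ be the set of points $z$ at which $f$ has
a derivative $D_Lf(z)\in\Lin(L,Y)$ along $L$. Then
\[
  \partial_Lf(x):=\bigcap_{\delta>0}\clco^{\beta}
     \{D_Lf(z):z\in B(x,\delta)\cap\Omega_L(f)\},
\]
and $\partial f(x)$ is the set of all $A\in\Lin(X,Y)$ such that
$A|_L\in\partial_Lf(x)$ for every such $L$. We put
\[
  \A_f(\D):=\clco^{\beta}\bigcup_{x\in\D}\partial f(x).
\]

In infinite dimension a hypothesis on $\partial f$ at a single point is not
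enough for openness near that point. For instance, let $\rho_n(0)=0$, and
let $\rho_n$ have slope $0$ on $[1/n,2/n]$ and slope $1$ elsewhere. The map
$f(x):=(\rho_n(x_n))_n$ on $\ell_2$ has $\partial f(0)=\{I\}$, but it is
open on no neighborhood of $0$. We therefore impose the hypothesis on
$\A_f(\D)$. The proof below combines the usual G\^ateaux smoothing on
separable spaces (cf.\ \cite[Chapter 6]{BL00}) with Ekeland's argument for
G\^ateaux differentiable maps \cite{Eke11}.

\begin{theorem}\label{Tjac}
Let $X$ be separable, $Y$ be a dual space with the Radon--Nikod\'ym
property, and $f:\D\to Y$ be locally Lipschitz. If
\begin{equation}\label{Esur}
  \|A^*y^*\|\ge c\|y^*\|\qquad(A\in\A_f(\D),\ y^*\in Y^*),
\end{equation}
then $f$ is $c$-open.
\end{theorem}

\begin{proof}
Let $f$ be $L$-Lipschitz on $B(p,2r)\subseteq\D$, and let $0<\eta<r$. Take
a dense sequence $(u_n)$ in $S_X$ and independent random variables $\tau_n$
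uniformly distributed on $[-1,1]$. Put $T:=\eta\sum_{n\ge1}2^{-n}\tau_nu_n$
and
\[
  f_\eta(x):=\E f(x+T)\qquad(x\in B(p,r)).
\]
Then $f_\eta$ is Lipschitz and $\|f_\eta-f\|\le L\eta$ on $B(p,r)$.

By Aronszajn's theorem (\cite{Aro76}, \cite[Chapter 6]{BL00}), the points of
$B(p,2r)$ at which $f$ is not G\^ateaux differentiable are covered by Borel
sets $N_n$ such that $N_n$ is null on every line parallel to $u_n$. By
Fubini's theorem, for {\it every} $x\in B(p,r)$ the map $f$ is almost surely
G\^ateaux differentiable at $x+T$. By bounded convergence, $f_\eta$ is
G\^ateaux differentiable at $x$, and
\[
  Df_\eta(x)h=\E[Df(x+T)h]\qquad(h\in X).
\]
A G\^ateaux derivative $Df(z)$ belongs to $\partial f(z)$. The
$\beta$-continuous linear functionals have the form
$A\mapsto\sum_{i=1}^k\langle Ah_i,v_i\rangle$, with $v_i$ in the predual of
$Y$. Hence the separation theorem gives $Df_\eta(x)\in\A_f(\D)$.

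By \eqref{Esur}, the closure of $Df_\eta(x)B_X$ contains $cB_Y$. So $f_\eta$
is approximately $c$-open at every point, and Lemma \ref{Lapp} yields
$B(f_\eta(p),cr)\subseteq f_\eta(B(p,r))$. Letting $\eta\to0$, we obtain
$B(f(p),cr)\subseteq\overline{f(B(p,r))}$. This holds for each $p\in\D$ and
all small $r$, so Lemma \ref{Lapp} applies to $f$.
\end{proof}

We turn to Browder's problem, in the localized form studied in
\cite{Dow78}, \cite{Ray82} and \cite{DR83}. Let $\phi$ satisfy \eqref{Ephi}.
A map $f:X\to Y$ is {\it locally strongly $\phi$-accretive} if for every
$y\in Y$ and $\rho>0$ there is $c>0$ with the following property: whenever
$\|f(x)-y\|\le\rho$, the inequality in \eqref{Eacc} holds for all $u$
sufficiently close to $x$.

\begin{theorem}\label{Tacc}
Let $Y$ be an arbitrary Banach space and $f:X\to Y$ be locally strongly
$\phi$-accretive. Then $f(X)=Y$ in each of the following cases:
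\begin{enumerate}[\rm(a)]
\item $X$ is G\^ateaux smooth and $f$ is locally Lipschitz;
\item $X$ is G\^ateaux smooth, $f$ is locally uniformly continuous, and
$\phi(X)=Y^*$;
\item $X$ is an Asplund space and $f$ is locally uniformly continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $y\in Y$, put $\rho:=\|y-f(0)\|+1$, and take the corresponding $c$. Let
$\D:=\{x:\|f(x)-y\|<\rho\}$, let $U\subseteq\D$ be an open ball, and let
$h\in S_X$. As long as $x+th\in U$, the continuous function
$t\mapsto\langle\phi(h),f(x+th)\rangle$ has lower right Dini derivative at
least $c$. Therefore $\alpha_U(\phi(h),h)\ge c$. In particular
$0<\|\phi(h)\|\le1$, and
\[
  \alpha_U\big(\phi(h)/\|\phi(h)\|\big)\ge c .
\]
By \eqref{Ephi}, these normalized functionals are dense in $S_{Y^*}$, and in
case (b) they exhaust $S_{Y^*}$. Thus $(D_c)$ holds on $U$, and in cases (a)
and (b) so does $(A_c)$ when $U$ is small. By Theorem \ref{Topen}, $f$ is
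$c$-open on $\D$. Now Lemma \ref{Lapp}, applied on $X$ with $p=0$ and
$r>\|y-f(0)\|/c$, shows that $y\in f(X)$.
\end{proof}

If $f$ is strongly $\phi$-accretive, then $\|f(u)-f(x)\|\ge c\|u-x\|$, so
$X$ is separable whenever $Y$ is. Hence {\it a locally Lipschitz, strongly
$\phi$-accretive map is a homeomorphism onto $Y$ as soon as one of the two
spaces is separable.}

\section{\bf A Lipschitz Counterexample}

Both counterexamples have the form $f=G+\lambda Q$. The map $G$ is
expanding and takes its values in a hyperplane. For each functional $y^*$
of a suitable family there is a basis direction along which $y^*\circ G$
varies slowly. The linear operator $Q$ makes $y^*\circ f$ increase in that
direction, but $\lambda Q$ is too small to cancel $G$.

In the first example, $G$ sends the coordinates of $x$ to different spaces
according to their relative size. A device of this kind appears in the
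nonseparable example of Aharoni and Lindenstrauss \cite{AL78}.

\begin{theorem}\label{Tlip}
Let $\Gamma$ be a set of cardinality continuum, $X:=\ell_1(\Gamma)$ and
$\eps>0$. There exist a weakly compactly generated dual space $Y$ with the
Radon--Nikod\'ym property, a map $f:X\to Y$ and a constant $c>0$ such that
\begin{enumerate}[\rm(a)]
\item $(1-\eps)\|u-x\|\le\|f(u)-f(x)\|\le(1+\eps)\|u-x\|$ for all
$x,u\in X$;
\item $f$ satisfies \eqref{Eacc} for a continuous, norm preserving,
positively homogeneous map $\phi$ of $X$ onto $Y^*$; in particular $(A_c)$
holds on $X$;
\item $\|A^*y^*\|\ge c\|y^*\|$ for all $A\in\A_f(X)$ and $y^*\in Y^*$;
\item $f(0)=0$, and some line through the origin meets $f(X)$ only at $0$.
\end{enumerate}
\end{theorem}

Fix $K\ge17$ with $16/K<\eps$. For $m\in\N=\{1,2,\dots\}$, let
$n_m:=K^2m$ and $q_m:=n_m/(n_m-1)$. Define
\[
  W:=\Big(\sum_{m\in\N}\ell_{q_m}(\Gamma)\Big)_{\ell_1},\qquad
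  Y:=\R\oplus_1W .
\]
Being a countable $\ell_1$-sum of reflexive spaces, $Y$ is weakly compactly
generated, has the Radon--Nikod\'ym property, and is the dual of the
corresponding $c_0$-sum. Its dual is the $\ell_\infty$-sum of $\R$ and the
spaces $\ell_{n_m}(\Gamma)$. We regard $W$ as a hyperplane of $Y$ and write
its elements as arrays $w=(w_{m\gamma})$. Note that
$\|w\|\le\sum_{m,\gamma}|w_{m\gamma}|$. For $\gamma\in\Gamma$, let
$W_\gamma$ be the $w^*$-closed subspace of those arrays which vanish outside
$\N\times\{\gamma\}$.

For $0<s\le1$, put
\[
  \omega(s):=2+\frac1K\log\frac1s,\qquad
  \theta_m(s):=\max\{0,1-|m-\omega(s)|\}\quad(m\in\N).
\]
These weights satisfy
\begin{equation}\label{Eth1}
  \sum_m\theta_m(s)=1,\qquad
  \sum_m|\theta_m(s)-\theta_m(s')|\le\frac2K|\log s-\log s'| .
\end{equation}
Moreover, $\theta_m(s)>0$ implies $m>\omega(s)-1$, and hence
\begin{equation}\label{Eth2}
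  n_m\ge K\log\frac1s\qquad\mbox{whenever }\theta_m(s)>0 .
\end{equation}
For finitely supported $x\in X$, define $G(x)\in W$ by
\[
  G(x)_{m\gamma}:=x_\gamma\,\theta_m\big(|x_\gamma|/\|x\|\big),
\]
with the value $0$ if $x_\gamma=0$. For finitely supported $h\in S_X$,
define $j(h)\in S_{Y^*}$, vanishing on the summand $\R$, by
$j(h)_{m\gamma}:=\sgn(h_\gamma)|h_\gamma|^{1/n_m}$.

\begin{lemma}\label{LG}
The map $G$ extends to a $(1+4/K)$-Lipschitz map from $X$ to $W$. For all
$x\in X$, $t>0$, $\gamma\in\Gamma$ and finitely supported $h\in S_X$,
\begin{gather}
  \langle j(h),G(x+th)-G(x)\rangle\ge(1-6/K)t,\label{EG1}\\
  \frac{G(x+te_\gamma)-G(x)}t\in W_\gamma+\frac4KB_Y.\label{EG2}
\end{gather}
\end{lemma}

\begin{proof}
Let $x\in X$ and $h\in S_X$ be finitely supported. We only consider indices
$\gamma$ in the union of their supports. Put $z:=x+th$ and
$p_\gamma:=|z_\gamma|/\|z\|$. Outside a finite set of values of $t$, all
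$z_\gamma$ are nonzero. There the function $t\mapsto G(z)$ is locally
Lipschitz and locally takes its values in a finite dimensional space. It is
also continuous at the exceptional values of $t$, because
$\sum_m|G(z)_{m\gamma}|=|z_\gamma|$. For almost every $t$,
\[
  \frac d{dt}G(z)=\Theta+R,\qquad
  \Theta_{m\gamma}:=h_\gamma\theta_m(p_\gamma),\qquad
  R_{m\gamma}:=z_\gamma\frac d{dt}\theta_m(p_\gamma).
\]
By \eqref{Eth1}, $\|\Theta\|\le1$ and
\[
  \|R\|\le\frac2K\sum_\gamma|z_\gamma|\Big|\frac d{dt}\log p_\gamma\Big|
  \le\frac2K\sum_\gamma|z_\gamma|
     \Big(\frac{|h_\gamma|}{|z_\gamma|}+\frac1{\|z\|}\Big)=\frac4K .
\]
If $h=e_\gamma$, then $\Theta\in W_\gamma$.

For general $h$, suppose that $h_\gamma\ne0$ and $\theta_m(p_\gamma)>0$.
Using $e^{-s}\ge1-s$, $\log s\le s$, $n_m\ge K$ and \eqref{Eth2}, we get
\[
  |h_\gamma|^{1/n_m}
  \ge1-\frac1{n_m}\Big(\log\frac1{p_\gamma}
        +\log\frac{p_\gamma}{|h_\gamma|}\Big)
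  \ge1-\frac1K-\frac{p_\gamma}{K|h_\gamma|}.
\]
Multiplying by $|h_\gamma|\theta_m(p_\gamma)$ and summing over $m$ and
$\gamma$ gives $\langle j(h),\Theta\rangle\ge1-2/K$.

The set $W_\gamma+(4/K)B_Y$ is convex. It is $w^*$-closed, being the sum of
a $w^*$-closed set and a $w^*$-compact one. Integration in $t$ now gives the
Lipschitz estimate, \eqref{EG1} and \eqref{EG2} for finitely supported
vectors. These vectors are dense in $X$, so $G$ extends by continuity and
both relations persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlip}]
Every $y^*\in Y^*$ has countably many nonzero coordinates. Hence $S_{Y^*}$
has cardinality continuum, and each $y^*$ annihilates $W_\gamma$ for all but
countably many $\gamma$. Split $\Gamma$ into disjoint uncountable sets
indexed by $S_{Y^*}$. In the set with index $y^*$ choose $\gamma(y^*)$ such
that $y^*$ annihilates $W_{\gamma(y^*)}$. Choose also $v(y^*)\in B_Y$ with
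$\langle y^*,v(y^*)\rangle\ge1/2$. Let $Q:X\to Y$ be the bounded linear
operator which maps $e_{\gamma(y^*)}$ to $v(y^*)$ and all other basis
vectors to $0$. Then $\|Q\|\le1$. Define
\[
  f:=G+\frac{10}KQ,\qquad c:=\frac1{2K}.
\]

{\it Proof of} (a) {\it and} (d). By \eqref{EG1} and density,
$\|G(u)-G(x)\|\ge(1-6/K)\|u-x\|$. Hence (a) holds with the constants
$1-16/K$ and $1+14/K$. In particular $f$ is $2$-Lipschitz. Clearly $f(0)=0$.
If $f(x)$ lies in the summand $\R$, then projecting onto $W$ gives
\[
  (1-6/K)\|x\|\le\|G(x)\|\le(10/K)\|x\| ,
\]
so $x=0$. This proves (d).

{\it Proof of} (c). Let $y^*\in S_{Y^*}$ and $\gamma:=\gamma(y^*)$. By
\eqref{EG2}, all difference quotients of $f$ in the direction $e_\gamma$ lie
in the convex $w^*$-closed set
\[
  H:=\frac{10}Kv(y^*)+W_\gamma+\frac4KB_Y ,
\]
and $y^*\ge5/K-4/K=1/K$ on $H$. Taking $L=\R e_\gamma$ in the definition of
the generalized Jacobian, we see that $Ae_\gamma\in H$ for all
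$A\in\partial f(x)$ and $x\in X$. The condition $Ae_\gamma\in H$ defines a
convex $\beta$-closed set of operators, so it holds on $\A_f(X)$. Therefore
$\|A^*y^*\|\ge\langle y^*,Ae_\gamma\rangle\ge1/K$ for $A\in\A_f(X)$.

{\it Proof of} (b). By the preceding paragraph and by \eqref{EG1},
\begin{equation}\label{Epairs}
  \alpha_X(y^*,e_{\gamma(y^*)})\ge\frac1K,\qquad
  \alpha_X(j(h),h)\ge1-\frac{16}K\ge\frac1K
\end{equation}
for all $y^*\in S_{Y^*}$ and all finitely supported $h\in S_X$. The set
$E:=\{e_{\gamma(y^*)}:y^*\in S_{Y^*}\}$ is closed, and its points are at
mutual distance $2$. Put $\rho:=1/(4K)$ and cover $S_X$ by the following
relatively open sets, each labeled by a functional:
\begin{itemize}
\item the sets $S_X\cap B(e_{\gamma(y^*)},\rho)$, with label $y^*$;
\item the sets $(S_X\cap B(h,\rho))\setminus E$, for finitely supported
$h\in S_X$, with label $j(h)$.
\end{itemize}
Since $f$ is $2$-Lipschitz, \eqref{Epairs} shows that
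$\alpha_X(z^*,k)\ge c$ whenever $k$ belongs to a set with label $z^*$.

Take a locally finite continuous partition of unity subordinate to this
cover. For $k\in S_X$, let $\phi_0(k)$ be the resulting convex combination
of the labels. Then $\phi_0:S_X\to B_{Y^*}$ is continuous. Since
$\alpha_X(\cdot,k)$ is concave, $\alpha_X(\phi_0(k),k)\ge c$, and in
particular $\phi_0(k)\ne0$. Put
\[
  \phi(tk):=t\,\phi_0(k)/\|\phi_0(k)\|\qquad(t\ge0,\ k\in S_X).
\]
Then $\phi$ is continuous, norm preserving and positively homogeneous, and
\eqref{Eacc} holds. The point $e_{\gamma(y^*)}$ belongs to just one member
of the cover, so $\phi(e_{\gamma(y^*)})=y^*$. Hence $\phi(X)=Y^*$.
\end{proof}

\begin{remark}
The space $Y$ above has an equivalent G\^ateaux differentiable norm, since
it is weakly compactly generated. Thus G\^ateaux smoothness of the
{\it domain} suffices for the Lipschitz open mapping theorem, whereas
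G\^ateaux smoothness of the {\it range} does not.
\end{remark}

\section{\bf A H\"older Counterexample}

The second example acts between classical separable spaces. Its main part
is the positively homogeneous extension of the Mazur map between the unit
spheres of $\ell_1$ and $\ell_q$ (see \cite[Chapter 9]{BL00}).

\begin{theorem}\label{Thol}
Let $1<q\le2$. There exist a norm preserving map $\phi:\ell_1\to\ell_q^*$
satisfying \eqref{Ephi} and a strongly $\phi$-accretive map
$f:\ell_1\to\ell_q$ with the following properties: $f$ is H\"older with
exponent $1/q$ on bounded sets, $f(0)=0$, and some line through the origin
meets the range of $f$ only at $0$.
\end{theorem}

\begin{proof}
Let $X:=\ell_1(\N)$, $Y:=\ell_q(\N\cup\{0\})$, $\kappa:=q-1\in(0,1]$ and
$q':=q/\kappa$. For $x\in X$ and $h\in S_X$, define $\mu(x)\in Y$ and
$j(h)\in S_{Y^*}$ by
\[
  \mu(x)_k:=\sgn(x_k)|x_k|^{1/q},\qquad
  j(h)_k:=\sgn(h_k)|h_k|^{1/q'}\qquad(k\ge1),
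\]
with zeroth coordinates equal to $0$. Put $G(x):=q\|x\|^{1/q'}\mu(x)$, so
that $\|G(x)\|=q\|x\|$.

Choose a dense sequence $(y_k^*)_{k\ge1}$ in $S_{Y^*}$ such that $y_k^*$ is
supported in $\{0,\dots,k-1\}$. To do so, place the members of a countable
dense set of finitely supported unit vectors at sufficiently late indices,
and use $e_0^*$ at the remaining indices. Let $v_k\in S_Y$ have the same
support as $y_k^*$ and satisfy $\langle y_k^*,v_k\rangle=1$. Define
\[
  Qx:=\sum_{k\ge1}x_kv_k,\qquad \lambda:=\frac98\kappa,\qquad
  f:=G+\lambda Q .
\]

{\it Step 1. Continuity and range.} We have
$\|\mu(x)-\mu(u)\|\le2\|x-u\|^{1/q}$. If $\|u\|\le\|x\|$, then
\[
  \big(\|x\|^{1/q'}-\|u\|^{1/q'}\big)\|\mu(u)\|
  =\|x\|^{1/q'}\|u\|^{1/q}-\|u\|\le\|x-u\| .
\]
Hence $\|G(x)-G(u)\|\le2q\|x\|^{1/q'}\|x-u\|^{1/q}+q\|x-u\|$, and $f$ has
the stated H\"older property. If $f(x)\in\R e_0$, then deleting the zeroth
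coordinate gives $q\|x\|\le\lambda\|x\|$. Since $\lambda<q$, this forces
$x=0$.

{\it Step 2. The derivative of $G$.} Let $x\in X$ and $h\in S_X$ be finitely
supported, and put $z:=x+th$ and $p_k:=|z_k|/\|z\|$. Except for finitely
many $t$, the coordinates $z_k$ are nonzero on the union of the two
supports. There $t\mapsto G(z)$ is continuously differentiable, and for $k$
in that union
\begin{equation}\label{Eder}
  \frac d{dt}G(z)_k=p_k^{-1/q'}h_k+\kappa\sigma\sgn(z_k)\,p_k^{1/q},
  \qquad \sigma:=\sum_i\sgn(z_i)h_i .
\end{equation}
The remaining coordinates of $G(z)$ vanish. The second terms in
\eqref{Eder} form a vector of norm at most $\kappa$.

{\it Step 3. The basis directions.} If $h=e_k$, then the first terms in
\eqref{Eder} form a multiple of the $k$th basis vector of $Y$, which $y_k^*$
annihilates. Integrating in $t$, and then using the continuity of $f$ to
pass to arbitrary $x$, we obtain
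\begin{equation}\label{Ebas}
  \alpha_X(y_k^*,e_k)\ge\lambda-\kappa=\kappa/8 .
\end{equation}

{\it Step 4. The general direction.} We claim that
\begin{equation}\label{Egen}
  \alpha_X(j(h),h)\ge1/8\qquad(h\in S_X).
\end{equation}
Since $f$ and $j$ are continuous, it suffices to consider the situation of
Step 2. Let $\M$ denote the mean over the support of $h$ with the weights
$|h_k|$, and put $\xi_k:=\sgn(z_kh_k)(p_k/|h_k|)^{1/q}$. Then
$\M|\xi|^q\le1$, so $\M|\xi|\le1$. By \eqref{Eder},
\begin{equation}\label{Emean}
  \Big\langle j(h),\frac d{dt}G(z)\Big\rangle
  =\M|\xi|^{-\kappa}+\kappa\,(\M\sgn\xi)(\M\xi).
\end{equation}
Let $b:=\M(1-|\xi|)_+\in[0,1]$. Then
$\M\big|1-|\xi|\big|=2b-(1-\M|\xi|)\le2b$, and therefore
\[
  (\M\sgn\xi)(\M\xi)\ge-\tfrac14\big(\M\sgn\xi-\M\xi\big)^2\ge-b^2 .
\]
Taylor's formula for $s\le1$ and convexity for $s\ge1$ give
\[
  s^{-\kappa}\ge1+\kappa(1-s)+\tfrac12\kappa(1+\kappa)(1-s)_+^2
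  \qquad(s>0).
\]
Hence $\M|\xi|^{-\kappa}\ge1+\frac12\kappa(1+\kappa)b^2$. Thus the right
hand side of \eqref{Emean} is at least
\[
  1-\tfrac12\kappa(1-\kappa)b^2\ge7/8 .
\]

To estimate the linear part, put $s_k:=\sum_{i\le k}|h_i|$ and $s_0:=0$.
Since $v_k$ is supported in $\{0,\dots,k-1\}$, we have
$|\langle j(h),v_k\rangle|\le s_{k-1}^{1/q'}$. Consequently,
\[
  \lambda|\langle j(h),Qh\rangle|
  \le\lambda\sum_k(s_k-s_{k-1})s_{k-1}^{1/q'}
  \le\lambda\int_0^1s^{1/q'}ds
  =\frac98\cdot\frac{\kappa(1+\kappa)}{1+2\kappa}\le\frac34 .
\]
So $\langle j(h),\frac d{dt}f(z)\rangle\ge1/8$ for all but finitely many
$t$, and \eqref{Egen} follows by integration.

{\it Step 5. The map $\phi$.} Put $\phi(e_k):=y_k^*$ for $k\ge1$ and
$\phi(h):=j(h)$ for all other $h\in S_X$. Extend $\phi$ to $X$ by positive
homogeneity. Then $\phi$ is norm preserving and has dense range. By
\eqref{Ebas} and \eqref{Egen}, inequality \eqref{Eacc} holds with
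$c=\kappa/8$.
\end{proof}

This example shows that $(A_c)$ cannot be replaced by $(D_c)$ in Theorem
\ref{Topen}(i). It also shows that the Lipschitz condition in Theorem
\ref{Tacc}(a), the surjectivity of $\phi$ in (b), and the Asplund property
in (c) cannot be omitted.

\begin{remark}\label{Rsharp}
The exponent $1/q$ is optimal. For $q=2$ this is Browder's theorem, and the
classical argument works for every $q\in(1,2]$. Indeed, let $X$ be
arbitrary, and let $f:X\to\ell_q$ satisfy $(D_c)$ on $X$ and be locally
H\"older with exponent $\nu>1/q$. Given $y$, Ekeland's principle gives a
point $x$ which minimizes $\|y-f(\cdot)\|+(c/4)\|\cdot-x\|$. Suppose that
$v:=y-f(x)\ne0$, and let $v^*$ be its norming functional. In $\ell_q$ one
has
\[
  \|v-w\|\le\|v\|-\langle v^*,w\rangle+O(\|w\|^q).
\]
For small $t>0$, choose $y^*$ and $h\in B_X$ with $\|y^*-v^*\|\le t$ and
$\alpha_X(y^*,h)\ge c/2$. Then
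\[
  \|y-f(x+th)\|\le\|v\|-ct/2+O(t^{1+\nu})+O(t^{\nu q}),
\]
which contradicts the choice of $x$. Hence $f$ is onto.
\end{remark}

\begin{remark}
One natural case is not decided here. We do not know whether a strongly
$\phi$-accretive map on a reflexive space must be onto if it is continuous
but not locally uniformly continuous. The map in Example \ref{Excont} is
not injective, and its domain is not reflexive.
\end{remark}

\end{document}
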